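\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{\textbf{The tunneling temperature of a black hole with changing mass}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonically invariant tunneling formula is derived from quantum field
theory for a class of four-dimensional Vaidya black holes with analytic mass
function. No adiabatic approximation is made, and backscattering is kept. In
each partial wave we obtain the probability of detecting a quantum of high
energy $E$ at a finite retarded time, including its prefactor, with relative
error $O(1/E)$. The inverse temperature is the imaginary Bondi time taken by
one closed circuit of the horizon. It equals $8\pi M$ for a static hole. For a
changing mass it differs, already at first order, from the values given by the
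Hayward-Kodama surface gravity and by the peeling function.

PACS classification codes: 04.70.Dy, 04.62.+v

Keywords: Dynamical horizon; Tunneling; Canonical invariance; Radiation
temperature
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A black hole of constant mass $M$ radiates at the temperature $1/8\pi M$
\cite{hawking}. The emission can be described as tunneling through the horizon
\cite{pw,sp}, and canonical invariance suggests writing its probability as
$\Gamma=\exp(-\im\oint p\,dx)$ \cite{chowdhury}. A direct evaluation of this
expression gave twice the Hawking temperature \cite{aas}. The discrepancy was
attributed to the normalization of the ingoing amplitude \cite{mitra} and to a
temporal part of the action \cite{apgs}. Zhang, Cai and Zhan \cite{zcz}
recovered $1/8\pi M$ by assigning the return half of the contour to a particle
of negative energy. All of these arguments concern a static hole, and they
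assume the tunneling formula.

For a hole whose mass changes there are two main approaches. The first works at
the trapping horizon. There the Hamilton-Jacobi method gives the
Hayward-Kodama temperature \cite{hayward,vanzo}, and Kurpicz, Pinamonti and
Verch \cite{kpv}, extending Ref.~\cite{mp}, proved that this temperature
governs a scaling limit of the two-point function. That limit does not
determine what reaches a distant observer. The second approach works at
infinity and uses the peeling function of the outgoing rays \cite{blsv,ss}. It
relies on geometric optics and on an adiabatic approximation. Recently Dilho
Alves \cite{alves} extended the derivation of Fredenhagen and Haag \cite{fh} to
Vaidya space-times, and bounded the response of a detector by that of a frozen
Schwarzschild hole up to an additive error. The exponent of the emission
probability of an evolving hole is not determined by these results. Since the
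probability is exponentially small, this requires control of the relative
error.

In this paper we determine the exponent and the prefactor. Let $u$ be Bondi
time, and let $U(u)$ be the affine label that the outgoing ray $u$ had near the
horizon in the remote past. We show that the inverse temperature at $u=t$ is
the positive solution $\beta(t)$ of
\begin{equation}
U(t+i\beta/2)=U(t-i\beta/2)\label{intro}
\end{equation}
that corresponds to one circuit of the horizon. The precise statement is
Eq.~(\ref{result}), and Eq.~(\ref{loop}) identifies its exponent with
$\im\oint p\,dx$. It holds for every partial wave of a massless scalar field
under two analyticity conditions, (H1) and (H2) below. These conditions allow
the mass to double or halve on the time scale of the hole itself, and to change
slowly by any factor. We then compute the linear response of $\beta$ to the
mass in closed form and compare it with the two approaches above.

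We use units with $G=\hbar=k_{B}=1$ and unit speed of light.

\section{Tunneling, horizon and scattering}

Consider the ingoing Vaidya metric
\begin{equation}
g=-\Big(1-\frac{2m(v)}{r}\Big)dv^{2}+2\,dv\,dr+r^{2}d\Omega^{2}.
\end{equation}
An increasing $m$ describes accretion, and a decreasing $m$ models evaporation
by a negative ingoing flux. The event horizon $r=R$ obeys $dR/dv=1/2-m/R$. We
introduce a dimensionless advanced time by $ds=m\,dv/R^{2}$, which counts
$e$-folds of redshift on the horizon, and put $B(s)=dv/ds$. Then
\begin{equation}
B=2(R+R'),\qquad m=\frac{R^{2}}{B},\qquad
R(s)=\frac12\int_{-\infty}^{0}e^{s'}B(s+s')\,ds',\label{BR}
\end{equation}
so the single function $B$ describes the hole. Our first assumption is the
following.

\medskip
\noindent(H1) \emph{$B$ is real on the real axis and holomorphic in a strip
wider than $|\im s|\le\pi$. In that strip
$B=4M_{\pm}+O(e^{-\gamma|\re s|})$ as $\re s\to\pm\infty$, with
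$M_{\pm},\gamma>0$. Moreover $\re B>0$ for $|\im s|\le\pi$.}
\medskip

We may take $\gamma\le1/2$. By compactness, $\re B$ has a positive lower bound
on an open strip $\Sigma$ slightly wider than $|\im s|\le\pi$. By
Eq.~(\ref{BR}) so does $\re R$, while $R-2M_{\pm}$ and $R'$ are
$O(e^{-\gamma|\re s|})$. The values of $R$ on $\Sigma$ therefore lie in a
sector $\mathcal C=\{z\ne0:|\arg z|<\alpha\}$ with $\alpha<\pi/2$. Below, $C$
denotes constants that depend only on the geometry and on the angular momentum
$\ell$. The sign $\asymp$ means that a ratio lies between two such positive
constants, $\langle x\rangle=(1+x^{2})^{1/2}$, and $\|\cdot\|$ is the $L^{2}$
norm.

Along an outgoing ray, $\rho=r-R$ satisfies
\begin{equation}
\partial_{s}\rho=\frac{R\rho}{r}=\Big(\frac1R+\frac1\rho\Big)^{-1},\qquad
\rho\sim2M_{-}e^{s-y}\quad(s\to-\infty),\label{ray}
\end{equation}
where the asymptotic condition defines the label $y$ of the ray. Since $r$ is
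an affine parameter on ingoing rays, $U=-e^{-y}$ is an affine coordinate across
the horizon in the remote past. Put $\Delta=-\partial_{y}r$. From
Eq.~(\ref{ray}) we have $\partial_{s}\ln\Delta=R^{2}/r^{2}$ and
$\partial_{s}\ln(\rho/r)=R^{2}/r^{2}-R'/r$, so that
\begin{equation}
\Delta=2M_{-}\frac{\rho}{r}\,e^{J},\qquad
J(y,s)=\int_{-\infty}^{s}\frac{R'(s')}{r(y,s')}\,ds'.
\end{equation}
The radial part of the metric is $-2\Delta\,dy\,dv$. Bondi time at future null
infinity is thus given by
\begin{equation}
u'(y)=4M_{-}e^{J(y,\infty)}.\label{bondi}
\end{equation}
For $\phi=r^{-1}\psi\,Y_{\ell}$, with $Y_{\ell}$ a real spherical harmonic, the
equation $\Box\phi=0$ becomes
\begin{equation}
\psi_{ys}+Q\psi=0,\qquad
Q=2M_{-}e^{J}\frac{\rho}{r^{3}}
\Big(\frac{\ell(\ell+1)B}{2}+\frac{R^{2}}{r}\Big).\label{wave}
\end{equation}
For a static hole $\rho=2M\sigma(x)$ and $Q=V(x)$, where $x=s-y$ and
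\begin{equation}
\sigma+\ln\sigma=x,\qquad q=\frac{\sigma}{(1+\sigma)^{3}},\qquad
V=q\Big(\ell(\ell+1)+\frac{1}{1+\sigma}\Big).
\end{equation}
Note that $q\asymp e^{x}$ for $x\le0$, that $q\asymp(1+x)^{-2}$ for $x\ge0$,
and that $\int q\,dx=1$.

Tunneling to the interior means $U\to-U$, that is, $y\to y-i\pi$. We carry out
this continuation in both null coordinates at once, which avoids the
singularity $r=0$. For $\zeta\in\Sigma$ we replace $B(s)$ and $R(s)$ by
$B(s+\zeta)$ and $R(s+\zeta)$, keep $y$ and $s$ real, and define $\rho$, $J$
and $Q$ by the same equations. For real $\zeta$ this is the translation
$(y,s)\to(y+\zeta,s+\zeta)$. All estimates below are uniform for
$|\re\zeta|\le1$.

For very negative $x$, the equation
$\rho=2M_{-}\exp(x-\int_{-\infty}^{s}\rho\,ds'/r)$ is solved by contraction,
with $\rho\in\mathcal C$. The sector $\mathcal C$ is closed under addition and
inversion, so $\partial_{s}\rho\in\mathcal C$ as long as $\rho\in\mathcal C$.
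Hence $\rho(s)$ stays in the closed subset $\rho(s_{0})+\overline{\mathcal C}$
of $\mathcal C$ for $s\ge s_{0}$. It follows that $|r|\asymp1+|\rho|$ and that
$\partial_{s}\rho$ is bounded. The solution therefore exists for all $s$ and is
holomorphic in $\zeta$.

To compare it with the static ray, put $z=\rho/2M_{-}$ and
$D(s)=\sup_{s'\le s}|R-2M_{-}|$. Equation (\ref{ray}) gives
\begin{equation}
z+\ln z-x=\int_{-\infty}^{s}\Big(\frac{1}{2M_{-}}-\frac1R\Big)
\partial_{s}\rho\,ds'=O(D|z|),\label{compare}
\end{equation}
because $\int|\partial_{s}\rho|\,ds'\le\re\rho/\cos\alpha$. Thus
$|z|\asymp e^{x}$ while $\re z\le1$. Afterwards $\partial_{s}\re z\asymp1$, so
$|z|\asymp\sigma$ everywhere. The left side of Eq.~(\ref{compare}) equals
$\ln(z/\sigma)\,[1+\int_{0}^{1}z^{\tau}\sigma^{1-\tau}d\tau]$, and the real part
of this integral is $\asymp\sigma$. We conclude that
\begin{equation}
|\ln(z/\sigma)|\le CD(s).\label{close}
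\end{equation}
Substitution in Eq.~(\ref{wave}) gives, with a constant $q_{0}$,
\begin{equation}
|Q|\le q_{0}\,q(x)\quad\text{for all }s,\qquad
|Q-V|\le Ce^{\gamma s}q(x)\quad\text{for }s\le0.\label{Qbounds}
\end{equation}
Also $u'$ extends to a bounded holomorphic function on $\Sigma$. By dominated
convergence it tends to $4M_{\pm}$ as $\re y\to\pm\infty$.

We now turn to the quantum field. For a profile $c$ on future null infinity, let
$A(c)=2i\int\bar c\,\partial_{u}\psi_{\rm out}\,du$ be its Klein-Gordon product
with the outgoing field, and let $N(c)=\langle A(c)^{\dagger}A(c)\rangle$. For a
normalized mode of positive frequency, $N$ is the occupation number. If $c$ is
$e^{-iEu}$ times a real window, $N$ is the response of a detector of gap $E$
that is coupled to $\partial_{u}\psi_{\rm out}$ and switched by that window.

As usual \cite{hawking,wald}, $N$ is found by propagating $c$ backward, with
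zero data on the future horizon. Regarding $c$ as a function of $y$, we write
the classical solution as $\psi=c(y)+w$, where
\begin{equation}
w(y,s)=-\int_{y}^{\infty}dy'\int_{s}^{\infty}ds'\,Q\,(c+w).\label{volterra}
\end{equation}
Its data in the past are $a(y)=\psi(y,-\infty)$ on the horizon and
$b(s)=\psi(-\infty,s)$ on past null infinity. We take the Unruh state, which is
the vacuum with respect to $U$ on the former and to $v$ on the latter. The
$U$-vacuum restricted to $U<0$ is thermal in $y$ with temperature $1/2\pi$
\cite{unruh,kw}. The state is therefore specified by
\begin{equation}
N(c)=\frac1\pi\int_{-\infty}^{\infty}
\frac{\omega\,|\hat a(\omega)|^{2}}{e^{2\pi\omega}-1}\,d\omega
+\frac1\pi\int_{-\infty}^{0}|\omega|\,|\hat b(\omega)|^{2}\,d\omega,
\label{N}
\end{equation}
with $\hat a=\int a\,e^{i\omega y}dy$ and $\hat b=\int b\,e^{i\omega v}dv$. The
second term includes the particles created by the time dependence of the
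potential barrier.

We assume that $c$ is holomorphic in $\Sigma$ and decays there faster than any
exponential. In the problem shifted by $\zeta$ we also replace $c(y)$ by
$c(y+\zeta)$. We claim that for each $\zeta$
\begin{equation}
\|a-c\|+\|(a-c)'\|+\|b\|\le C\|c\|_{*},\qquad
\|c\|_{*}=\|e^{(q_{0}+2)|y|}c\|.\label{scatter}
\end{equation}
The right side contains no derivative of $c$, and it involves $c$ only on the
shifted line. We prove the claim by working backward through three regions.

First, iteration of Eq.~(\ref{volterra}) in $y$ converges uniformly in $s$ and
gives
\begin{equation}
\sup_{s}|w(y,s)|\le q_{0}\int_{y}^{\infty}e^{q_{0}(y'-y)}|c(y')|\,dy'.
\end{equation}
For $y\ge0$ this is at most $Ce^{-2y}\|c\|_{*}$. As $s\to-\infty$, the functions
$w$ and $w_{y}=\int_{s}^{\infty}Q\psi\,ds'$ converge locally uniformly to $a-c$
and $(a-c)'$.

Second, let $y\le0\le s$. Since
$\int_{s}^{\infty}q(s'-y')\,ds'\le C(1+|y'|)/(1+s)$, the terms of
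Eq.~(\ref{volterra}) that contain $c$, or $w$ at $y'\ge0$, are bounded by
$C\|c\|_{*}/(1+s)$. For the remaining term put $\theta=|y|/(1+s+|y|)$. This
function lies in $[0,1]$, decreases with $s$, and has
$\partial\theta/\partial|y|=(1+s)/(1+s+|y|)^{2}$. Hence, for any $k>0$,
\begin{equation}
\int_{s}^{\infty}ds'\int_{y}^{0}\frac{dy'}{(1+s'+|y'|)^{2}}\,
\frac{e^{k\theta(y',s')}}{1+s'}\le\frac1k\,\frac{e^{k\theta(y,s)}}{1+s}.
\end{equation}
For large $k$ the remaining term is thus a contraction in the norm
$\sup(1+s)e^{-k\theta}|w|$, and $|w|\le C\|c\|_{*}/(1+s)$ in this region. The
limit $b(s)$ exists by dominated convergence and obeys the same bound, which
settles the part $s\ge0$ of $\|b\|$. We also get
$|w_{y}(y,0)|\le q_{0}|c(y)|+C\|c\|_{*}\ln(2+|y|)/(1+|y|)^{2}$ for $y\le0$.
Together with the first region, this gives
\begin{equation}
\sup_{y}|w(y,0)|+\|\langle y\rangle w_{y}(\cdot,0)\|\le C\|c\|_{*}.
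\label{initial}
\end{equation}

Third, let $s\le0$. Iteration in $s$ shows that on finite intervals of $s$ the
function $w$ is bounded, $w_{y}$ is square integrable in $y$, and $b$ exists.
To obtain uniform bounds, we use on each ingoing cone the Hilbert space $X$
obtained by completing $C_{0}^{\infty}$ in the norm
$\|\varphi\|_{V}^{2}=\int(|\varphi_{x}|^{2}+V|\varphi|^{2})\,dx$. Since $V>0$,
this norm controls $\varphi(0)$. Hardy's inequality for $\varphi-\varphi(0)$
then gives
\begin{equation}
\|\varphi/\langle x\rangle\|\le C\|\varphi\|_{V}.\label{hardy}
\end{equation}
Because $w$ is bounded and $V$ is integrable, smooth cutoffs of $w$ at
$|x|\sim n$ converge to $w$ in this norm, so $w\in X$.

Write $w_{ys}+Vw=F$, with $F=-Qc-(Q-V)w$. Using
$\langle x\rangle q\le Ce^{x/2}$ and $\langle x\rangle^{2}q\le C$, we find from
Eqs.~(\ref{Qbounds}) and (\ref{hardy}) that
\begin{equation}
\|\langle x\rangle F\|\le Ce^{\gamma s}\big(\|c\|_{*}+\|w\|_{V}\big).\label{F}
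\end{equation}
Multiplying the equation by $\bar w_{y}+\bar w_{s}$ and integrating over $y$
gives
\begin{equation}
\frac{d}{ds}\|w\|_{V}^{2}=|b'(s)|^{2}+2\re\int(\bar w_{y}+\bar w_{s})F\,dy.
\end{equation}
Here $|w_{s}|\le\int|Vw-F|\,dy\le C(\|w\|_{V}+\|\langle x\rangle F\|)$, so
\begin{equation}
-\frac{d}{ds}\|w\|_{V}^{2}\le Ce^{\gamma s}
\big(\|c\|_{*}^{2}+\|w\|_{V}^{2}\big).
\end{equation}
Gronwall's inequality and Eq.~(\ref{initial}) yield $\|w\|_{V}\le C\|c\|_{*}$
for all $s\le0$. By Fatou's lemma this bounds $\|(a-c)'\|$.

For the undifferentiated norms we use the energy of the time integral of $w$, a
device familiar from Ref.~\cite{kw87}. Define $\chi(s),f(s)\in X$ by
\begin{equation}
(\varphi,\chi)_{V}=\int\bar\varphi\,w_{x}\,dx,\qquad
(\varphi,f)_{V}=\int\bar\varphi\,F\,dx\qquad(\varphi\in C_{0}^{\infty}).
\label{chi}
\end{equation}
By Eqs.~(\ref{initial})--(\ref{F}), $\chi(0)$ and $f(s)$ exist, with
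$\|\chi(0)\|_{V}\le C\|c\|_{*}$ and $\|f\|_{V}\le Ce^{\gamma s}\|c\|_{*}$. In
the variables $(s,x)$ the wave equation reads
$\partial_{s}w_{x}=-w_{xx}+Vw-F$. Its weak form shows that $\chi(s)$ exists for
all $s\le0$ and that $d\chi/ds=w-f$. Inserting the cutoffs of $w$ in
Eq.~(\ref{chi}), we see that $2\re(w,\chi)_{V}$ is the difference between the
limits of $|w|^{2}$ at $x=\pm\infty$, which is $|b(s)|^{2}$. Therefore
\begin{equation}
\|\chi(s)\|_{V}^{2}+\int_{s}^{0}|b|^{2}ds'
=\|\chi(0)\|_{V}^{2}+2\re\int_{s}^{0}(f,\chi)_{V}\,ds'.
\end{equation}
This bounds $\sup_{s}\|\chi\|_{V}$ and the rest of $\|b\|$ by $C\|c\|_{*}$.
Finally, take in Eq.~(\ref{chi}) a fixed test function of $y$ and let
$s\to-\infty$. Then $V\to0$ on its support, and
$|\int\bar\varphi'(a-c)\,dy|\le C\|c\|_{*}\|\varphi'\|$. So $a-c$ differs by a
constant from a function of $L^{2}$ norm at most $C\|c\|_{*}$. The constant
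vanishes because $a-c\to0$ as $y\to\infty$. This proves Eq.~(\ref{scatter}).

The iterates of Eq.~(\ref{volterra}) are holomorphic in $\zeta$. So are $a$ and
$b$, being locally bounded limits. A real change of $\zeta$ merely translates
them. The shifted data are therefore the analytic continuations $a(y+\zeta)$
and $b(s+\zeta)$ of the physical data. We now choose $\zeta=-i\pi$ and write
$a_{\pi}(y)=a(y-i\pi)$, and likewise $b_{\pi}$ and $c_{\pi}$.

Since Eq.~(\ref{scatter}) holds on all intermediate lines, the Paley-Wiener
theorem gives $\hat a_{\pi}=e^{-\pi\omega}\hat a$. The first term of
Eq.~(\ref{N}) is then the integral of $|\hat a_{\pi}|^{2}/\pi$ with the weight
$\omega/(1-e^{-2\pi\omega})$. This weight differs from $\max(\omega,0)$ by at
most $1/2\pi$. By Eq.~(\ref{scatter}), replacing the weight costs at most
$C\|c_{\pi}\|_{*}^{2}$. Replacing $a_{\pi}$ by $c_{\pi}$ afterwards costs at
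most $C(\|c_{\pi}\|+\|a_{\pi}-c_{\pi}\|)\,\|(a_{\pi}-c_{\pi})'\|$, which is of
the same order.

In the second term of Eq.~(\ref{N}) we move the contour to $\im s=-\pi$. This
is justified by inserting $e^{-\epsilon s^{2}}$ and removing it at the end with
Fatou's lemma. On the new contour $v=v_{1}-iv_{2}$, where (H1) gives
$dv_{1}/ds\asymp1$ and $v_{2}\ge v_{0}$ for some $v_{0}>0$. With
$h=b_{\pi}B/\re B$ we have, for $\omega<0$,
\begin{equation}
\hat b(\omega)=\int h\,e^{i\omega v_{1}-|\omega|v_{2}}dv_{1}
=\int_{v_{0}}^{\infty}d\tau\,|\omega|e^{-|\omega|\tau}
\int_{v_{2}<\tau}h\,e^{i\omega v_{1}}dv_{1}.
\end{equation}
Now $|\omega|^{3/2}e^{-|\omega|\tau}\le C\tau^{-3/2}$, which is integrable in
$\tau$. Minkowski's inequality and Plancherel's theorem bound the second term
by $C\|b_{\pi}\|^{2}$. Altogether, under (H1) alone,
\begin{equation}
\Big|N(c)-\frac1\pi\int_{0}^{\infty}\omega\,|\hat c_{\pi}(\omega)|^{2}
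d\omega\Big|\le C\|c_{\pi}\|_{*}^{2}.\label{tunnel}
\end{equation}
Thus $N(c)$ is the positive-frequency norm of the packet continued to the other
side of the horizon, up to an error with one power of frequency less. The error
is also evaluated on the continued packet, so it carries the same exponential
suppression as the main term.

\section{The temperature}

Our second assumption is the outgoing counterpart of $\re(dv/ds)>0$.

\medskip
\noindent(H2) \emph{$\re u'(y)>0$ for $|\im y|\le\pi$.}
\medskip

\noindent For real $y$ we define $t$ and $\beta$ by
\begin{equation}
u(y-i\pi)=t-\frac{i}{2}\beta(t),\qquad\text{so that}\qquad
\beta=\int_{-\pi}^{\pi}u'(y+i\tau)\,d\tau.\label{beta}
\end{equation}
By (H2) and the limits of $u'$, we have $dt/dy\asymp1$. The function $\beta(t)$
is positive and real analytic, and $\beta$ and $\beta'$ are bounded. The points
$y\pm i\pi$ label the same interior ray $U=e^{-y}$, so $\beta$ solves
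Eq.~(\ref{intro}). Equations (\ref{ray}), (\ref{bondi}) and (\ref{beta})
determine it from the metric.

To measure the spectrum at energy $E$ near the time $u_{0}$, we take the packet
of unit Klein-Gordon norm
\begin{equation}
c=(4\pi\lambda E)^{-1/4}e^{iS},\qquad
S(u)=-Eu+\frac{iE(u-u_{0})^{2}}{2\lambda},\label{packet}
\end{equation}
with fixed $\lambda>\frac12\sup\beta$. Its duration and its relative bandwidth
both vanish like $E^{-1/2}$. It has the required decay in $\Sigma$, because
$\im u$ is bounded there and $\re u$ grows linearly. On the line $\im y=-\pi$,
\begin{equation}
\re S=-Et+\frac{E\beta(t)(t-u_{0})}{2\lambda},\qquad 2\im S=EG(t),
\end{equation}
where
\begin{equation}
G(t)=\beta(t)-\frac{\beta(t)^{2}}{4\lambda}+\frac{(t-u_{0})^{2}}{\lambda}.
\end{equation}

Suppose that $G$ has a unique global minimum $t_{*}$, with $G''(t_{*})>0$. This
holds for all but countably many $u_{0}$. Indeed, $u_{0}^{2}-\lambda\min G$ is
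the Legendre transform, at $2u_{0}$, of the analytic function
$H=t^{2}+\lambda\beta-\beta^{2}/4$. Several minima occur only at the corners of
this convex transform, and a degenerate one requires a zero of $H''$. If
$H''>0$, no $u_{0}$ is excluded.

The condition $G'(t_{*})=0$ reads
$(t_{*}-u_{0})/\lambda=-\beta'(1-\beta/2\lambda)/2$. At $t_{*}$, therefore,
\begin{equation}
-\frac{dS}{dt}=E\Big(1-\frac{\beta}{2\lambda}\Big)
\Big(1+\frac{\beta'^{2}}{4}\Big)>0.\label{freq}
\end{equation}
Let $y_{*}$ correspond to $t_{*}$, and let $\omega_{*}>0$ be the value of
$-dS/dy$ at $y_{*}-i\pi$, which is proportional to $E$. If the integral in
Eq.~(\ref{tunnel}) is extended to all frequencies, it becomes
\begin{equation}
\frac1\pi\int_{-\infty}^{\infty}\omega|\hat c_{\pi}|^{2}d\omega
=-\frac{1}{\sqrt{\pi\lambda E}}\int\frac{d\re S}{dt}\,e^{-EG(t)}\,dt.
\label{flux}
\end{equation}
By Laplace's method this is of order $E\|c_{\pi}\|^{2}$, whereas
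$\|c_{\pi}\|_{*}^{2}=O(\|c_{\pi}\|^{2})$. For the added frequencies we use
$|\omega|\le(\omega-\omega_{*})^{2}/4\omega_{*}$, valid for $\omega<0$. It gives
\begin{equation}
\frac1\pi\int_{-\infty}^{0}|\omega||\hat c_{\pi}|^{2}d\omega
\le\frac{1}{2\omega_{*}}\Big\|\Big(\frac{dS}{dy}+\omega_{*}\Big)c_{\pi}
\Big\|^{2}=O(\|c_{\pi}\|^{2}),
\end{equation}
since $dS/dy+\omega_{*}=O(E|y-y_{*}|)$. Both errors are thus of relative order
$1/E$. Evaluating Eq.~(\ref{flux}) with the help of Eq.~(\ref{freq}), we arrive
at our main result. \emph{Under (H1) and (H2), for each $\ell$ and for
$\lambda$ and $u_{0}$ as above, as $E\to\infty$,}
\begin{equation}
N(c)=\left.\Big(1-\frac{\beta}{2\lambda}\Big)\Big(1+\frac{\beta'^{2}}{4}\Big)
\sqrt{\frac{2}{\lambda G''}}\;e^{-EG}\,\right|_{t=t_{*}}
\Big[1+O\Big(\frac1E\Big)\Big].\label{result}
\end{equation}

The three terms of $G$ have simple meanings. A steady flux with the Boltzmann
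factor $e^{-\beta\omega}$, averaged over the spectrum
$e^{-\lambda(\omega-E)^{2}/E}$ of the packet, gives the exponent
$E(\beta-\beta^{2}/4\lambda)$. The last term is the weight of the window at the
time $t$. At high energy the hole therefore radiates with the instantaneous
temperature
\begin{equation}
T(t)=1/\beta(t),
\end{equation}
which is independent of $\ell$ and $\lambda$. Conversely, the measured
exponents determine $H$ by Legendre inversion wherever $H$ coincides with its
convex hull. Since $\beta<2\lambda$, they determine $\beta$ there as well.

The exponent in Eq.~(\ref{result}) is a closed action integral in the complex
phase space $(U,p)$ of outgoing rays. Let $u(y_{0})=u_{0}$ and
$S^{*}(u)=\overline{S(\bar u)}$. Go from $y_{0}$ to $y_{*}-i\pi$ with
$p=dS/dU$, and return from $y_{*}+i\pi$ to $y_{0}$ with $p=dS^{*}/dU$. The two
arcs join the same exterior and interior rays, and pass on opposite sides of
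$U=0$. Their momenta agree at $y_{0}$. At the interior ray the momenta are
complex conjugates, so they agree precisely when $G'=0$. In other words, the
saddle point condition is the condition that the contour closes. As $S(u_{0})$
is real,
\begin{equation}
\oint p\,dU=2i\im S\big(u(y_{*}-i\pi)\big)=iEG(t_{*}),\qquad
e^{-EG(t_{*})}=\exp\Big(-\im\oint p\,dU\Big).\label{loop}
\end{equation}
This is the canonically invariant tunneling formula. For the Schwarzschild hole
$u'=4M$, so $\beta=8\pi M$, and the exponent tends to $8\pi ME$ for long windows,
$\lambda\to\infty$.

It remains to show that (H1) and (H2) allow a substantial time dependence. Put
$\eta=R'/R$ and suppose that $|\arg R|\le\alpha\le\pi/4$ for $|\im s|\le\pi$.
Then $|\arg\rho|\le\alpha$ too, so $|R/r|\le1$ and $|\arg(R/r)|\le2\alpha$.
Equation (\ref{bondi}) gives
\begin{equation}
|\arg u'|\le\min\Big\{\int|\eta|\,ds,\ \int\big(|\im\eta|+2\alpha|\eta|\big)ds
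\Big\},\label{criterion}
\end{equation}
where the integrals run along $\im s=\im y$. Condition (H2) holds if the right
side is less than $\pi/2$. As an example take
\begin{equation}
R(s)=2\,\frac{M_{-}+M_{+}e^{\gamma s}}{1+e^{\gamma s}},\qquad
\Lambda=\ln\frac{M_{+}}{M_{-}}.
\end{equation}
For $\gamma=1/2$ we have
$\eta=\frac18\int_{0}^{\Lambda}\cosh^{-2}(s/4+\tau/2)\,d\tau$. For
$|\im s|\le\pi$ the modulus of the integrand is at most
$2/\cosh(\re s/2+\tau)$. Hence $|\eta|\le|\Lambda|/4$,
$|\arg R|\le\pi|\Lambda|/4$ and $\int|\eta|\,ds\le\pi|\Lambda|/2$. Since
$B=2R(1+\eta)$, both conditions hold whenever $|\Lambda|<1$. This includes a hole
that doubles or halves its mass in about ten $e$-folds of redshift. For any
other ratio of masses, both conditions hold once $\gamma$ is small enough,
because $\alpha$, $\sup|\eta|$ and $\int|\im\eta|\,ds$ are then $O(\gamma)$
while $\int|\eta|\,ds$ stays bounded.

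Both conditions also hold for $B=4M+\varepsilon B_{1}$ with small $\varepsilon$,
where $B_{1}$ is any function with the reality, analyticity and exponential
convergence required in (H1). In this case $\beta$ can be found explicitly to
first order. Take $M_{-}=M$ and $u(0)=v(0)=0$. By Eq.~(\ref{close}),
$r=2M(1+\sigma)[1+O(\varepsilon)]$ uniformly. We insert this in
Eq.~(\ref{bondi}) and integrate by parts, using
$\partial_{x}(1+\sigma)^{-1}=-q$. With $\delta R=R-2M$ we obtain
\begin{equation}
u'(y)=4M+2\int\delta R(y+x)\,q(x)\,dx+O(\varepsilon^{2}).
\end{equation}
Now decompose $\delta m=m-M$, or its derivative if $M_{+}\ne M$, into Fourier
components $e^{-i\Omega v}=e^{-\xi s}$, with $\xi=4iM\Omega$. Equation
(\ref{BR}) gives $\delta R=2\delta m/(1+\xi)$. For $0<\re\xi<1$ an integration
by parts gives
\begin{equation}
\int e^{-\xi x}q\,dx=\int_{0}^{\infty}
\frac{\sigma^{-\xi}e^{-\xi\sigma}}{(1+\sigma)^{2}}\,d\sigma
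=\xi\int_{0}^{\infty}\sigma^{-\xi}e^{-\xi\sigma}d\sigma
=\Gamma(1-\xi)\,\xi^{\xi},\label{qhat}
\end{equation}
and the result extends to imaginary $\xi$ by continuity. The integral over
$\tau$ in Eq.~(\ref{beta}) supplies a factor $2\sin(\pi\xi)/\xi$. By the
reflection formula, a component $\delta m\,e^{-i\Omega v}$ of the mass changes
the inverse temperature by $8\pi K\,\delta m\,e^{-i\Omega t}$, where
\begin{equation}
K=\frac{\xi^{\xi}}{\Gamma(2+\xi)},\qquad
|K|^{2}=\frac{1-e^{-2\pi\nu}}{2\pi\nu\,(1+\nu^{2})},\qquad\nu=4M|\Omega|.
\label{K}
\end{equation}
For small $\varepsilon$ we have $H''>0$ and
$G(t_{*})=\beta(u_{0})-\beta(u_{0})^{2}/4\lambda+O(\varepsilon^{2})$, so $K$
appears directly in the exponent of Eq.~(\ref{result}).

\section{Discussion}

We first return to the static problem. The second arc of our contour belongs to
the conjugate wave $\bar c\propto e^{-iS^{*}}$, which has negative energy. For
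the Schwarzschild hole and long windows each arc contributes $4\pi ME$. This is
the prescription of Ref.~\cite{zcz}, which now follows from field theory and
extends to a changing mass. No integration constant \cite{mitra} or temporal
term \cite{apgs} has to be added, because the contour lies on a single ingoing
cone in the remote past. The number of turns about the horizon, an ambiguity
raised in Ref.~\cite{zcz}, is fixed by Eq.~(\ref{tunnel}).

The first of the two approaches to dynamical holes
\cite{hayward,vanzo,kpv} assigns to the Vaidya trapping horizon the inverse
temperature $8\pi m(v)$. In the notation of Eq.~(\ref{K}) this means $K=1$. The
surface gravity of the event horizon gives the inverse temperature $2\pi B$ and
$K=(1-\xi)/(1+\xi)$. Both have modulus one, whereas Eq.~(\ref{K}) has $|K|<1$
at every nonzero frequency. Neither quantity is therefore the inverse
temperature of the emitted quanta, whatever constant delay is allowed between
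$v$ and $u$. This does not contradict the theorem of Ref.~\cite{kpv}, which
concerns a scaling limit at the horizon. The emission probability depends on a
contour of finite size and on the propagation through the infalling matter.

The second approach \cite{blsv} uses the peeling function
$\kappa_{p}=-U_{uu}/U_{u}=(1+u''/u')/u'$. To first order
$\delta(1/\kappa_{p})=(1+\xi)\,\delta u'$. By Eq.~(\ref{qhat}), the response of
$2\pi/\kappa_{p}$ is then
\begin{equation}
K_{p}=\Gamma(1-\xi)\,\xi^{\xi},\qquad
\Big|\frac{K}{K_{p}}\Big|=\frac{\sinh\pi\nu}{\pi\nu\sqrt{1+\nu^{2}}}.
\end{equation}
The two responses agree for slow variations, as they should, but their ratio
grows exponentially with $\nu$. At $\nu=1$ one has $|K|\approx0.28$ and
$|K_{p}|\approx0.11$. It has been suggested that $\kappa_{p}/2\pi$ remains the
temperature at high energy even when the adiabatic condition fails \cite{ss}.
For the packets (\ref{packet}) this is not so.

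The closest rigorous result known to us is that of Ref.~\cite{alves}. It needs
no analyticity, and its propagation estimate is uniform in $\ell$, but it
counts the departure from the frozen geometry as an error. Equation
(\ref{result}) computes the effect of this departure, which is exponential in
$E$. Special mass functions have also been studied by other means, for example
the thin shell by complex worldlines \cite{ir} and the linear mass function by
mode analysis \cite{sa}.

Several ingredients of our argument are old. The continuation of modes around
the horizon is due to Hawking \cite{hawking}, Damour and Ruffini \cite{dr} and
Unruh \cite{unruh}, and the use of complex time to Hartle and Hawking
\cite{hh}. Shifting a scattering problem into the complex domain is in the
spirit of complex scaling \cite{ac}. For detectors in flat space, it is known
that complex singularities of the two-point function fix the temperature at
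large gap on stationary orbits \cite{biermann}, and that a varying acceleration
modifies the thermal spectrum \cite{kp,bv}. What we add is the estimate
(\ref{tunnel}) on an evolving four-dimensional black hole, and its consequences
(\ref{result}), (\ref{loop}) and (\ref{K}).

The result has definite limits. The background is prescribed, so the recoil
caused by the emitted quantum \cite{pw} is not included, and physically $E$
must remain small compared with the mass. The error is not claimed to be uniform
in $\ell$, and we do not assert that the spectrum is Planckian at energies of
order $T$. Mass functions that are merely smooth, and complete evaporation, are
not covered.

\section{\textbf{Conclusion}}

For Vaidya black holes satisfying (H1) and (H2), the emission probability at
high energy equals $\exp(-\im\oint p\,dx)$ times an explicit prefactor, with
relative error $O(1/E)$. One half of the contour carries the wave of positive
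energy and the other half its conjugate. The inverse temperature is the
imaginary Bondi time of the circuit, Eq.~(\ref{beta}). It reduces to $8\pi M$
for a static hole, and otherwise depends on the history of the mass, with the
linear response $\xi^{\xi}/\Gamma(2+\xi)$.

\begin{thebibliography}{99}
\bibitem{hawking} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{pw} M. K. Parikh and F. Wilczek, Phys. Rev. Lett. \textbf{85}, 5042
(2000).
\bibitem{sp} K. Srinivasan and T. Padmanabhan, Phys. Rev. D \textbf{60}, 024007
(1999).
\bibitem{chowdhury} B. D. Chowdhury, arXiv:hep-th/0605197.
\bibitem{aas} E. T. Akhmedov, V. Akhmedova and D. Singleton, Phys. Lett. B
\textbf{642}, 124 (2006).
\bibitem{mitra} P. Mitra, Phys. Lett. B \textbf{648}, 240 (2007).
\bibitem{apgs} V. Akhmedova, T. Pilling, A. de Gill and D. Singleton, Phys.
Lett. B \textbf{666}, 269 (2008).
\bibitem{zcz} B. Zhang, Q.-y. Cai and M.-s. Zhan, \emph{The temperature in
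Hawking radiation as tunneling}, Phys. Lett. B \textbf{671}, 310 (2009).
\bibitem{hayward} S. A. Hayward, R. Di Criscienzo, M. Nadalini, L. Vanzo and
S. Zerbini, Class. Quantum Grav. \textbf{26}, 062001 (2009).
\bibitem{vanzo} L. Vanzo, G. Acquaviva and R. Di Criscienzo, Class. Quantum
Grav. \textbf{28}, 183001 (2011).
\bibitem{kpv} F. Kurpicz, N. Pinamonti and R. Verch, Lett. Math. Phys.
\textbf{111}, 110 (2021), arXiv:2102.11547.
\bibitem{mp} V. Moretti and N. Pinamonti, Commun. Math. Phys. \textbf{309}, 295
(2012).
\bibitem{blsv} C. Barcel\'o, S. Liberati, S. Sonego and M. Visser, JHEP
\textbf{02}, 003 (2011), arXiv:1011.5911.
\bibitem{ss} M. Smerlak and S. Singh, Phys. Rev. D \textbf{88}, 104023 (2013),
arXiv:1304.2858.
\bibitem{alves} F. Dilho Alves, \emph{A generalization of the Fredenhagen-Haag
derivation of Hawking radiation for a class of Vaidya space-times},
arXiv:2608.03066.
\bibitem{fh} K. Fredenhagen and R. Haag, Commun. Math. Phys. \textbf{127}, 273
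(1990).
\bibitem{wald} R. M. Wald, Commun. Math. Phys. \textbf{45}, 9 (1975).
\bibitem{unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{kw} B. S. Kay and R. M. Wald, Phys. Rep. \textbf{207}, 49 (1991).
\bibitem{kw87} B. S. Kay and R. M. Wald, Class. Quantum Grav. \textbf{4}, 893
(1987).
\bibitem{ir} A. Ilderton and K. Rajeev, \emph{Tunnelling amplitudes and Hawking
radiation from worldline QFT}, arXiv:2508.00997.
\bibitem{sa} A. Schutz and R. Akhoury, \emph{Scalar fields in the background of
a linear Vaidya spacetime}, arXiv:2610.24909.
\bibitem{dr} T. Damour and R. Ruffini, Phys. Rev. D \textbf{14}, 332 (1976).
\bibitem{hh} J. B. Hartle and S. W. Hawking, Phys. Rev. D \textbf{13}, 2188
(1976).
\bibitem{ac} J. Aguilar and J. M. Combes, Commun. Math. Phys. \textbf{22}, 269
(1971).
\bibitem{biermann} S. Biermann, S. Erne, C. Gooding, J. Louko, J. Schmiedmayer,
W. G. Unruh and S. Weinfurtner, Phys. Rev. D \textbf{102}, 085006 (2020).
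\bibitem{kp} D. Kothawala and T. Padmanabhan, Phys. Lett. B \textbf{690}, 201
(2010).
\bibitem{bv} L. C. Barbado and M. Visser, Phys. Rev. D \textbf{86}, 084011
(2012), arXiv:1207.5525.
\end{thebibliography}
\end{document}
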